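\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tcX}{\widetilde{\mathcal{X}}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\oC}{\overline{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
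\newcommand{\gp}{\mathrm{gp}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[Birational invariance for punctured log maps]{A Short Proof of Birational Invariance for Punctured Log Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tX\to X$ be a log \'etale modification of a log smooth scheme. Johnston showed that the space of punctured log maps to $\tX$ of a given tropical type is a base change of a space of punctured log maps to $X$, compatibly with obstruction theories, and deduced a pushforward formula for virtual classes. We give a short proof of both results. The comparison stack is defined so as to be \'etale from the start, and the tropical input reduces to one elementary proposition about the star of a cone.
\end{abstract}

\maketitle
\tableofcontents

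\section{Introduction}

Abramovich and Wise \cite{AW} proved that log Gromov--Witten invariants do not change under log \'etale modifications of the target. For the punctured maps of Abramovich, Chen, Gross and Siebert \cite{ACGS}, whose contact orders may be negative, the comparison is more delicate. A tropical type has many lifts to the modification, and the virtual dimension depends on the lift. The correct statement was found by Johnston \cite{J}, and our purpose is to simplify its proof.

We work over an algebraically closed field $\kk$ of characteristic $0$. Let $X\to B$ be a projective log smooth morphism of fs log schemes, where $B$ is log smooth or is the standard log point, and let $\cX=\cA_X\times_{\cA_B}B$ be its relative Artin fan. A subdivision of $\cA_X$ pulls back to modifications $\tX\to X$ and $\tcX\to\cX$, both denoted $\pi$, and we write $\tS\to\Sigma$ for the subdivision of cone complexes. Fix tropical types $\tau$ in $\Sigma$ and $\gamma$ in $\tS$, realizable over $B$. The stacks of stable punctured maps and of punctured maps to the Artin fans are abbreviated
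\begin{align*}
\sM_\tau&=\sM(X/B,\tau),&\fM_\tau&=\fM(\cX/B,\tau),\\
\sM_\gamma&=\sM(\tX/B,\gamma),&\fM_\gamma&=\fM(\tcX/B,\gamma).
\end{align*}
The two hypotheses of the main theorem are spelled out in Definitions \ref{def:lift} and \ref{def:s}.

\begin{theorem}[{\cite[Theorem 1.1]{J}}]\label{main1}
Suppose that $\gamma$ is a lift of $\tau$ and that stabilization induces a morphism $s\colon\sM_\gamma\to\sM_\tau$. Then $\sM_\gamma\to\fM_\gamma$ factors through a log algebraic stack $\fM_{\gamma\to\tau}$, strict and \'etale over $\fM_\gamma$, and there is a square
\[\begin{tikzcd}
\sM_\gamma\arrow{r}\arrow[d,"s"']&\fM_{\gamma\to\tau}\arrow{d}\\
\sM_\tau\arrow{r}&\fM_\tau
\end{tikzcd}\]
which is cartesian both in algebraic stacks and in fs log algebraic stacks. The right vertical arrow is proper, of DM type and idealized log \'etale. The obstruction theory of $\sM_\gamma\to\fM_\gamma$ is the pullback of that of $\sM_\tau\to\fM_\tau$.
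\end{theorem}

Write $N_\gamma\subset N_\tau$ for the lattices of the two tropical moduli cones. When their ranks agree, the virtual classes can be compared.

\begin{theorem}[{\cite[Theorem 1.2]{J}}]\label{main2}
Let $\gamma$ be a lift of $\tau$ with $\dim\gamma=\dim\tau$, and put $m=[N_\tau:N_\gamma]$. Then stabilization induces a morphism $s\colon\sM_\gamma\to\sM_\tau$, and
\[s_*[\sM_\gamma]^{\vir}=\frac1m[\sM_\tau]^{\vir}.\]
\end{theorem}

\begin{example}
Subdivide $\Sigma=\RR_{\ge0}^2$ along the diagonal. Let $\tau$ have one vertex, at $(a,0)$, and one leg, of slope $(-1,1)$. There are two lifts. In the first the leg stops at the diagonal, and $m=1$. The second has a new vertex at $(a/2,a/2)$, so $m=2$. The new component covers the exceptional curve twice, and its deck transformation accounts for the factor $1/2$.
\end{example}

We know of no proof of these theorems other than the one in \cite{J}. They are an input to the sequel \cite{J2}. The behavior under modifications of two other virtual classes, the refined class and the pierced class, is studied in \cite{BNR} and \cite{HHS}.

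In \cite{J} the stack $\fM_{\gamma\to\tau}$ is built over $\fM_\tau$. A subdivision of the universal tropical curve is pushed down to the tropical moduli space, its cones are merged and coarsened to account for the possible lengths of legs, and the result is pulled back from the Artin fan of $\fM_\tau$. The maps from $\sM_\gamma$ and to $\fM_\gamma$ must then be constructed and compared, and \'etaleness is proved by deforming punctured curves. Three changes shorten this route.

First, we build the stack over $\fM_\gamma$, by choosing components of the underlying curve to collapse. It is then \'etale by construction, and the cartesian square comes from the identity $\tX=X\times_{\cX}\tcX$. Second, we consider only those tropical lifts which are marked by $\gamma$. For these there is no choice of leg length, and they form a fan as they stand (Proposition \ref{fan}). No subdivision has to be pushed down, merged or coarsened, and the Artin fan of $\fM_\tau$ is not needed. Third, we encode punctures by one condition on piecewise linear functions on the unpunctured curve (Lemma \ref{adm}). This serves both for descending maps and for lifting them, so no punctured log structure is pushed forward or deformed. No result of \cite{J}, and no invariance theorem from \cite{AW}, is assumed.

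\section{Acknowledgement}

The theorems, the notion of a tropical lift, and the description of the comparison stack by cones with refined lattices are due to Johnston \cite{J}. What is a definition there becomes our local model, Proposition \ref{local}. The degree one argument in (C3) and the use of balancing to locate unstable components also appear in \cite{J}. The idea of a moduli stack of partial stabilizations, the comparison of obstruction theories and the use of Costello's formula follow \cite{AMW,AW}. Admissible sections are a form of the final puncturing and the puncturing ideal of \cite[Remark 2.3, \S2.5]{ACGS}. The auxiliary points on legs in Proposition \ref{fan} resemble the legs of finite length in \cite{HS}.

\section{Logarithmic and tropical preliminaries}

For a cone $\sigma$ with lattice $N_\sigma$, let $\RR\sigma$ be its span, $\Int\sigma$ its relative interior and $P_\sigma$ its dual monoid. Put $U_\sigma=\Spec\kk[P_\sigma]$, with torus $\TT_\sigma$, and $\cA_\sigma=[U_\sigma/\TT_\sigma]$. For a face $\rho\subset\sigma$, the ideal
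\[K_{\sigma,\rho}=\{\chi\in P_\sigma:\chi|_\rho\ne0\}\]
cuts out a reduced closed substack $\cA_{\sigma,\rho}\subset\cA_\sigma$ and gives it an idealized structure. For every fine log scheme $Z$ we have \cite[Proposition 5.17]{Ols}
\begin{equation}\label{olsson}
\Hom(Z,\cA_\sigma)=\Hom(P_\sigma,\Gamma(Z,\oM_Z)).
\end{equation}
In particular $\tcX\to\cX$ is a monomorphism on fine log schemes.

\subsection{Types and markings}\label{types}
We recall what we need from \cite[\S\S2.2, 3.2, 3.5]{ACGS}. All types are realizable. A type $\omega$ consists of a graph $G_\omega$ with genera, a cone $\sigma_\omega(F)$ for each vertex, edge or leg $F$, and an outgoing slope for each flag (half-edge or leg). Legs extend as far as their cones allow, and have positive length. The tropical maps of type $\omega$ form the interior of a cone, also called $\omega$, whose coordinates are the vertex positions and edge lengths. Its lattice consists of the points where all of these are integral. A face of $\omega$ on whose interior every leg has positive length is again the cone of a type. A \emph{contraction} $\omega\to\tau$ identifies $\tau$ with such a type. If $\Sigma$ has monodromy, an inclusion of cones means a specified face map.

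Let $f$ be a punctured map over an fs log scheme $T$, of type $\omega$ at a geometric point $t$. Near $t$ its tropicalization is pulled back from the universal one along a map $T\to\cA_\omega$, and $f$ is basic if these maps are strict. A \emph{marking} by $\tau$ is a contraction $\omega\to\tau$ for each $t$, compatible with generization, such that
\begin{equation}\label{mark}
T\to\cA_\omega\quad\text{factors through }\cA_{\omega,\tau}\text{ near }t.
\end{equation}
The definition in \cite{ACGS} also asks that certain nodes persist and that certain subcurves and sections map to strata. For realizable $\tau$ the equations expressing this lie in $K_{\omega,\tau}$, which generates the canonical idealized structure \cite[\S3.5]{ACGS}. A marked curve is thus glued from flat families of subcurves $C_v$, for $v\in V(G_\tau)$.

The log stack $\fM_\tau$ represents marked punctured maps to $\cX/B$. Each of its points, of type $\omega$ say, has a strict smooth neighborhood $S$ on which the tropicalization and the marking are pulled back along a strict map $S\to\cA_{\omega,\tau}$. We call $S$ a \emph{chart of type} $\omega$. Since $X\to\cX$ is strict, a point of $\sM_\tau$ is a point of $\fM_\tau$ together with a lift of the underlying morphism to an ordinary stable map to $X$.

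A contraction $\tau'\to\tau$ induces $\fM_{\tau'}\to\fM_\tau$, and $\sM_{\tau'}=\sM_\tau\times_{\fM_\tau}\fM_{\tau'}$. By \eqref{mark},
\begin{equation}\label{change}
\fM_{\tau'}\times_{\fM_\tau}S=\coprod S\times_{\cA_{\omega,\tau}}\cA_{\omega,\tau'},
\end{equation}
the union being over the factorizations $\omega\to\tau'\to\tau$. So $\fM_{\tau'}\to\fM_\tau$ is finite and idealized log \'etale.

\subsection{Collapsing bridges}
A \emph{bridge} is a smooth rational component with exactly two special points. A \emph{collapse} is a morphism $c\colon C\to\oC$ of pointed prestable curves over $T$ which, on each geometric fiber, contracts some bridges and is an isomorphism elsewhere. We use three standard facts.

\smallskip
(C1) \emph{We have $Rc_*\cO_C=\cO_{\oC}$.} Hence the rigidity lemma applies: a map from $C$ to an algebraic space which is constant on the fibers of $c$ factors uniquely through $c$, and likewise \'etale locally on $\oC$. The stabilizers of an Artin fan, or of $\cX$, have tori as identity components, so they receive only constant maps from fibers of $c$. Applying rigidity to spaces of isomorphisms, we see that composition with $c$ is fully faithful on maps to the stacks underlying these targets.

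\smallskip
(C2) \emph{The collapses of a fixed curve $C/T$ are parametrized by an algebraic space \'etale over $T$} (compare \cite{Beh,AMW}). Indeed, a collapse of one fiber extends \'etale locally: add sections through the components to be kept, and stabilize \cite{Knu}. In any extension, a component of a nearby fiber is collapsed exactly when its whole limit is. So any two extensions agree locally, by (C1).

\smallskip
(C3) \emph{For a log curve $\oC/T$, collapses of log curves $C\to\oC$ correspond to subdivisions of the edges and legs of its tropicalization, with lengths in $\oM_T$.} More precisely, given a log curve $C$ and a collapse of its underlying curve, $c_*\cM_C$ makes $\oC$ a log curve, compatibly with base change, whose tropicalization is obtained by erasing the collapsed vertices \cite[Appendix B]{AMW}, \cite[Lemma 8.8]{CCUW}. Conversely, a subdivision defines a log modification $C'\to\oC$ which is a collapse of log curves \cite[\S2.4.4]{MW}. If the subdivision comes from $C$, then $C\to\oC$ factors through $C'$, inducing the identity on tropical curves. On each bridge, a special point of $C'$ then has a single preimage, where the map is unramified. So $C\to C'$ is an isomorphism on fibers, and hence an isomorphism.

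\subsection{Punctures}
Let $C/T$ be a log curve. A puncturing $C^\circ$ is a fine log structure $\cM_C\subset\cM_{C^\circ}\subset\cM_C^{\gp}$ which differs from $\cM_C$ only at the marked points, and whose structure map $\alpha$ vanishes on the new germs. Punctured maps are always prestable: $\cM_{C^\circ}$ is generated by $\cM_C$ and the log structure of the target.

Sections of $\oM_C^{\gp}$ are piecewise linear functions on the tropical curve, with integer slopes and with values in $\oM_T^{\gp}$ at the vertices. Those in $\oM_C$ have values in $\oM_T$ and nonnegative slopes on legs. Call a germ of $\oM_T$ \emph{null} if $\alpha$ vanishes on its lifts. The null germs form an ideal.

\begin{definition}
A local section of $\oM_C^{\gp}$ is \emph{admissible} if its values at vertices lie in $\oM_T$, and its value at the vertex of any leg of negative slope is null. We extend $\alpha$ to lifts of admissible sections by setting it to zero on germs outside $\cM_C$.
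\end{definition}

\begin{lemma}\label{adm}
\begin{enumerate}
\item For $U$ \'etale over $C$, punctured maps $U^\circ\to\cA_\sigma$ are the same as homomorphisms $\phi\colon P_\sigma\to\Gamma(U,\oM_C^{\gp})$ with admissible values.
\item Let $c\colon C\to\oC$ be a collapse, and $\psi$ a local section of $\oM_{\oC}^{\gp}$ with $c^*\psi$ admissible. Then $\psi$ is admissible, and $\alpha(c^*a)=c^*\alpha(a)$ for every lift $a$ of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a marked point write a germ as $(q,k)$, with value $q$ and slope $k$. If it belongs to a puncturing and $k<0$, then $(q,0)=(q,k)+(0,-k)$ is null. So \eqref{olsson} assigns an admissible $\phi$ to each punctured map. Conversely, adjoin the lifts of $\phi(P_\sigma)$ to $\cM_C$ inside $\cM_C^{\gp}$. Any product involving a new germ has null value, so $\alpha$ vanishes on it, at the marked point and nearby. Thus $\alpha$ is a homomorphism of sheaves and we have a puncturing, on which \eqref{olsson} gives the map.

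(2) The vertices of $\oC$ are vertices of $C$, so $\psi$ lies in $\oM_{\oC}$ except at marked points where its slope is negative. At such a point let $q$ be the value of $c^*\psi$ at the vertex of $C$ carrying the leg; it is null. The values at the preceding vertices of the subdivided leg lie in $q+\oM_T$. Hence $\psi$ is admissible, and $c^*\psi\in q+\oM_C$ along the collapsed chain, away from the marked point. Both sides of the equation therefore vanish.
\end{proof}

\section{Tropical lifts and stabilization}

\begin{definition}\label{def:lift}
Let $\delta$ be a type in $\tS$. A vertex $v$ is a \emph{crossing vertex} if it has genus $0$ and exactly two flags, these lie over the same cone of $\Sigma$ as $v$, and their slopes are $u$ and $-u$ with
\[u\notin\RR\sigma_\delta(v).\]
For a set $J\subsetneq V(G_\delta)$ of crossing vertices, let $\delta_J$ be the type in $\Sigma$ obtained by forgetting the subdivision and erasing the vertices in $J$. We call $\delta$ a \emph{lift} of $\delta_J$.
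\end{definition}

Here is the same notion seen from $\Sigma$. Given a tropical map to $\Sigma$, call an interior point of an edge or leg a \emph{crossing} if the slope is not in the span of the smallest cone of $\tS$ containing its image. These are the finitely many points at which that cone changes. A lift inserts a vertex at every crossing on every edge, and at the first few crossings (possibly none) on each leg; the leg then ends at the next crossing, if there is one. In other words, one shortens the legs and pulls back the subdivision, as in \cite[Definition 4.1]{J}. A type has finitely many lifts, because a segment meets the interior of a cone in a connected set.

\begin{lemma}\label{lift}
Let $\omega=\delta_J$.
\begin{enumerate}
\item The map of cones $\delta\to\omega$ is injective, and sends $\Int\delta$ into $\Int\omega$.
\item Let $\delta\to\delta'$ be a contraction, and let $J'$ be the set of vertices of $\delta'$ whose preimages lie in $J$. Then $J'$ consists of crossing vertices, and there is an induced contraction $\omega\to\delta'_{J'}$.
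\end{enumerate}
\end{lemma}

\begin{proof}
(1) An erased vertex $v$ is recovered as the point where the line of its edge or leg meets $\RR\sigma_\delta(v)$. This point is unique since $u\notin\RR\sigma_\delta(v)$. The second assertion says that maps of type $\delta$ give maps of type $\omega$.

(2) Take $x\in\Int\delta'$. Its legs as a point of $\omega$ contain its legs as a point of $\delta'$, so the face of $\omega$ with $x$ in its interior is a contraction. The vertices in $J'$ are those lying inside the edges and legs of this contraction. They are still crossings, because the cone of a vertex can only shrink under contraction.
\end{proof}

The next proposition is all the polyhedral geometry we need. Let $\gamma$ be a lift of $\tau$, and fix a contraction $\omega\to\tau$. Let $\Delta$ be the finite set of those lifts $\delta$ of contractions of $\omega$ which contract to the lift $\gamma$. We regard them as cones $\gamma\subset\delta\subset\omega$.

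\begin{proposition}\label{fan}
Any two cones of $\Delta$ meet in a common face belonging to $\Delta$, and
\begin{equation}\label{cover}
\bigcup_{\delta\in\Delta}(\delta+\RR\gamma)=\omega+\RR\tau.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\Int\delta$ meets $\Int\delta'$. Two lifts of one tropical map can differ only along the legs. For a leg $L$ of slope $u$, both $\sigma_\delta(L)$ and $\sigma_{\delta'}(L)$ contain $\rho=\sigma_\gamma(L)$, and they have interior points $z,z'$ with $z-z'\in\RR u$. But $u\in\RR\rho$, so $z+r=z'+r'$ for some $r,r'\in\rho$. This point is interior to both cones, which are therefore equal. Hence $\delta=\delta'$.

Lengths of legs are concave functions, so a face of $\delta\in\Delta$ which contains $\gamma$ is a contraction. It belongs to $\Delta$ by Lemma \ref{lift}. Now take any $\delta,\delta'\in\Delta$ and $x\in\Int(\delta\cap\delta')$. The faces of $\delta$ and $\delta'$ having $x$ in their interiors contain $\delta\cap\delta'$, and so contain $\gamma$. By the first paragraph they coincide, and thus equal $\delta\cap\delta'$.

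For \eqref{cover}, fix $x_0\in\Int\gamma\subset\Int\tau$, so that $\omega+\RR\tau=\omega+\RR x_0$. It suffices to show that for each $y\in\omega$, some $x_\epsilon=x_0+\epsilon y$ with $\epsilon>0$ lies in a cone of $\Delta$. On each leg $L$ of the tropical map $x_0\in\tau$, choose a point interior to the corresponding leg of $\gamma$, and let $\lambda_L>0$ be its distance from the start of $L$. Lift $x_\epsilon$ by using, on each leg, the crossings at distance less than $\lambda_L$. The point at distance $\lambda_L$ then lies on the closed leg of the lift.

One type $\delta$ of lift occurs for a sequence $\epsilon\to0$. Passing to the limit, $x_0\in\delta$, and at $x_0$ the chosen point lies on the closed leg $L$ of $\delta$. This leg starts at distance $0$ or at a crossing, and the chosen point is neither. So the legs have positive length at $x_0$, and by Lemma \ref{lift} the face of $\delta$ through $x_0$ is a lift of $\tau$. Its legs contain the chosen points, so it is $\gamma$. Thus $\delta\in\Delta$.
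\end{proof}

We turn to log maps. A \emph{crossing component} of a punctured map to $\tcX$ or $\tX$ is a component whose vertex is a crossing vertex.

\begin{lemma}\label{descent}
Let $f\colon C^\circ\to\tcX$ be a punctured map over $T$, and let $c\colon C\to\oC$ collapse only crossing components. There is a punctured map $\bar f\colon\oC^\circ\to\cX$, unique up to unique isomorphism, such that $c$ extends to $C^\circ\to\oC^\circ$ and $\pi f=\bar fc$. If $f$ is marked by $\gamma$, and on each fiber the subcurves $C_v$ collapsed to points are those with $v\in J$, then $\bar f$ is marked by $\gamma_J$.
\end{lemma}

\begin{proof}
Uniqueness follows from (C1) and the injectivity of $\cM_{\oC}^{\gp}\to c_*\cM_C^{\gp}$. The same uniqueness holds for maps to $\cA_X$ and $\cA_B$. So it is enough to descend the map to $\cA_X$, \'etale locally on $\oC$.

A fiber $E$ of $c$ is a point or a chain of crossing components, so it maps to a single point of $\cA_X$, with cone $\sigma$. Since $E$ is simply connected and $c$ is proper, over a neighborhood of $c(E)$ the map lifts to the \'etale chart $\cA_\sigma\to\cA_X$. It is then given by a homomorphism $\phi$ as in Lemma \ref{adm}(1). The two slopes at each component of $E$ cancel, so after shrinking, $\phi=c^*\bar\phi$. By Lemma \ref{adm}, $\bar\phi$ defines a punctured map $\bar f$ and $c$ extends to the puncturings.

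If $f$ and $\bar f$ have types $\delta$ and $\omega$ at a point, then $\delta\to\gamma$ induces $\omega\to\gamma_J$ by Lemma \ref{lift}. As $\Int\gamma\subset\Int\gamma_J$, the map $P_\omega\to P_\delta$ sends $K_{\omega,\gamma_J}$ into $K_{\delta,\gamma}$. This gives \eqref{mark}.
\end{proof}

\begin{lemma}\label{constant}
Let $g$ be a punctured map to $\tX$ over a geometric point, and let $D$ be a component, with vertex $v$, on which $\pi g$ is constant. Then $v$ and its flags lie over one cone of $\Sigma$, and the slopes at $v$ sum to zero. Moreover, $g|_D$ is constant if and only if all these slopes lie in the span of the cone $\sigma(v)\in\tS$.
\end{lemma}

\begin{proof}
Replace $D$ by its normalization. The cone $\sigma$ in question is that of the point $\pi g(D)$. A chart at this point identifies the fiber of $\pi$ with the central fiber of a toric modification of $U_\sigma$, and lifts each $\chi\in P_\sigma^{\gp}$ to a section of $\cM_C^{\gp}|_D$. This section trivializes a line bundle whose degree is, up to sign, $\sum\chi(u)$, summed over the slopes $u$ at $v$. Hence $\sum u=0$.

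The nonspecial points of $D$ map to the torus orbit of $\sigma(v)$, whose coordinates are the characters $\chi\perp\sigma(v)$. Such a character pulls back to a rational function on $D$ with order $\chi(u)$ at a flag of slope $u$, and with no other zeros or poles. These functions are all constant exactly when all the orders vanish.
\end{proof}

Now let $g$ be a geometric point of $\sM_\gamma$. Call a component \emph{unstable} if $\pi g$ is constant on it and $\Omega_C^{\log}$ has degree $\le0$ on it. As $g$ is stable, it is not constant on such a component. By Lemma \ref{constant} the component has at least two flags. So the degree is $0$, there are exactly two flags, and \emph{every unstable component is a crossing component}.

Let $H$ be relatively ample on $X/B$. Then $\Omega_C^{\log}\otimes(\pi g)^*H^3$ has degree $0$ on unstable components and positive degree on all others. Hence the set $J$ of those $v\in V(G_\gamma)$ for which $C_v$ consists of unstable components is locally constant, and
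\[\sM_\gamma=\coprod_J\sM_\gamma^J.\]
If $J=V(G_\gamma)$, the tropical map is one straight segment, all vertices of $\gamma$ are crossing vertices, and $\pi g$ has no stabilization. Otherwise the stabilization of $\pi g$ is the collapse of the unstable components. In that case $J$ consists of crossing vertices by Lemma \ref{lift}, and Lemma \ref{descent} and (C1) give a morphism of log stacks
\[s_J\colon\sM_\gamma^J\longrightarrow\sM_{\gamma_J}.\]
Several sets $J$ may occur, since a crossing vertex can carry a curve which $\pi$ does not contract. The first theorem therefore needs the following hypothesis.

\begin{definition}\label{def:s}
Let $\tau=\gamma_{J_0}$. We say that \emph{stabilization induces a morphism} $s\colon\sM_\gamma\to\sM_\tau$ if for every $J$ with $\sM_\gamma^J\ne\emptyset$ we have $J\ne V(G_\gamma)$ and are given a contraction $\gamma_J\to\tau$, the identity if $J=J_0$. On $\sM_\gamma^J$, the morphism $s$ is $s_J$ followed by $\sM_{\gamma_J}\to\sM_\tau$.
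\end{definition}

This holds if only $J_0$ occurs. It also holds if $J_0$ contains every crossing vertex, which is the case discussed at the end of \cite[\S4]{J}. For then $J\subset J_0$, the type $\gamma_J$ is $\tau$ with extra vertices on its edges and legs, and sliding these onto vertices of $\tau$ gives a contraction. Everything below is valid for any choice of the contractions.

\section{The universal modification}

\begin{definition}
Let $J\subsetneq V(G_\gamma)$ be a set of crossing vertices. Let $\fN_J$ be the stack of pairs $(f,c)$, where $f$ is an object of $\fM_\gamma$ and $c$ is a collapse of its underlying curve, such that on each geometric fiber
\begin{enumerate}
\item[(a)] every collapsed component is a crossing component, and
\item[(b)] $C_v$ is collapsed to a point if and only if $v\in J$.
\end{enumerate}
Its log structure and idealized structure are pulled back from $\fM_\gamma$.
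\end{definition}

Condition (a) is open by Lemma \ref{lift}(2), and (b) is open and closed because $C_v$ is flat. So by (C2), $\fN_J$ is algebraic and \emph{strict and \'etale over} $\fM_\gamma$. Lemma \ref{descent} gives a morphism $\fN_J\to\fM_{\gamma_J}$, sending $(f,c)$ to $\bar f$.

For the rest of this section write $\tau=\gamma_J$, and fix a chart $S$ of $\fM_\tau$ of type $\omega$. By Proposition \ref{fan}, the stacks $\cA_{\delta,\gamma}$ for $\delta\in\Delta$ glue along open substacks to a stack
\[\cV=\bigcup_{\delta\in\Delta}\cA_{\delta,\gamma}\longrightarrow\cA_{\omega,\tau}.\]
Here each $\delta$ carries its own lattice $N_\delta$, which has finite index in $N_\omega\cap\RR\delta$.

\begin{lemma}\label{toric}
The morphism $\cV\to\cA_{\omega,\tau}$ is a monomorphism on fs log schemes. It is idealized log \'etale, of DM type and proper.
\end{lemma}

\begin{proof}
At a geometric point $t$, a lift of $T\to\cA_{\omega,\tau}$ to $\cV$ gives a cone $\delta\in\Delta$ and a local homomorphism $P_\delta\to\oM_{T,t}$. The cone is unique because the cones of $\Delta$ have disjoint interiors. The homomorphism is unique because $P_\omega^{\gp}\to P_\delta^{\gp}$ has finite cokernel and $\oM_{T,t}^{\gp}$ is torsion free.

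By \eqref{olsson}, maps from an idealized log scheme to $\cA_{\delta,\gamma}$ or $\cA_{\omega,\tau}$ depend only on its sheaf $\oM$ and its ideal. These are unchanged by the thickenings in the lifting criterion, so the morphism is idealized log \'etale.

Finally, pull back along the smooth cover $U_\omega\to\cA_\omega$. Then $\cA_\delta$ becomes $[(U_\delta\times\TT_\omega)/\TT_\delta]$. Since $\TT_\delta\to\TT_\omega$ has finite kernel, this is a DM stack, proper over its coarse space, which is the toric variety of $\delta$ in the lattice $N_\omega$. So $\cV$ becomes a DM stack proper over the orbit closure $V(\gamma)$ in the toric variety of the fan generated by $\Delta$. The toric morphism $V(\gamma)\to V(\tau)\subset U_\omega$ is proper by \eqref{cover} and the support criterion \cite[\S\S2.4, 3.1]{Ful}.
\end{proof}

\begin{proposition}\label{local}
There is an isomorphism of idealized log stacks over $S$
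\[\fN_J\times_{\fM_\tau}S\;\cong\;\cV\times_{\cA_{\omega,\tau}}S.\]
In particular $\fN_J\to\fM_\tau$ is proper, of DM type and idealized log \'etale.
\end{proposition}

\begin{proof}
We compare points with values in an fs log scheme $T$ over $S$. Let $\bar f\colon\oC^\circ\to\cX$ be the induced map over $T$. A point on the left is a pair $(f,c)$ descending to $\bar f$. The type $\delta$ of $f$ at any geometric point belongs to $\Delta$, and by \eqref{mark} the tropicalization of $f$ lifts $T\to\cA_{\omega,\tau}$ to $\cA_{\delta,\gamma}$ nearby. These lifts glue by Lemma \ref{toric}. This defines a morphism from left to right, and the ideals on both sides are generated by the $K_{\delta,\gamma}$.

The tropicalization of $f$ determines $C\to\oC$ by (C3), and determines the puncturing by Lemma \ref{adm}(1). It then determines $f$, as the lift of $\bar fc$ through the monomorphism $\tcX\to\cX$. So our morphism is fully faithful, and it remains to construct $(f,c)$ locally on $T$ from a map $T\to\cA_{\delta,\gamma}$.

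The universal tropical map of type $\delta$ subdivides the tropicalization of $\oC$, and (C3) gives a collapse $c\colon C\to\oC$. Near the part of $C$ corresponding to a vertex, edge or leg $F$, this tropical map is a homomorphism
\[\phi\colon P_{\sigma_\delta(F)}\longrightarrow\oM_C^{\gp}\]
extending the pullback of the homomorphism which defines $\bar f$. We claim that each $\phi(\chi)$ is admissible. Its values at vertices come from $P_\delta$. Suppose that $F$ is a leg on which it has negative slope. Over $\Int\gamma$ this leg has positive length, and $\chi$ is nonnegative along it, so $\chi$ is positive at its vertex. That value therefore comes from $K_{\delta,\gamma}$, and is null on $T$. This proves the claim.

By Lemma \ref{adm}, the homomorphisms $\phi$ define a puncturing $C^\circ$, the map $c$ extends to $C^\circ\to\oC^\circ$, and $\bar fc$ lifts to $\tcX$ locally on $C$. The local lifts are unique, so they glue to a punctured map $f$. It is marked by $\gamma$ by \eqref{mark}, and $(f,c)$ satisfies (a) and (b) by Lemma \ref{lift}(2).
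\end{proof}

\section{Proof of the main theorems}

\begin{proposition}\label{cart}
For every set $J\subsetneq V(G_\gamma)$ of crossing vertices,
\[\sM_\gamma^J=\sM_{\gamma_J}\times_{\fM_{\gamma_J}}\fN_J\]
in algebraic stacks and in fs log algebraic stacks. The obstruction theory of $\sM_\gamma^J\to\fM_\gamma$ is the pullback of that of $\sM_{\gamma_J}\to\fM_{\gamma_J}$.
\end{proposition}

\begin{proof}
As $\sM_{\gamma_J}\to\fM_{\gamma_J}$ is strict, the two fiber products agree. A point is a pair $(f,c)$ in $\fN_J$ with a stable map $\bar g\colon\oC\to X$ lifting $\bar f$. A point $g$ of $\sM_\gamma^J$ gives such a triple: $f$ is the induced map to $\tcX$, and $\pi g=\bar gc$ is the stabilization. Conversely, a triple gives
\[g=(\bar gc,f)\colon C^\circ\longrightarrow X\times_{\cX}\tcX=\tX.\]
The components which are not collapsed are stable for $g$ because they are stable for $\bar g$. On the collapsed ones $g$ is not constant, by (a) and Lemma \ref{constant}. So $g$ is stable, $c$ is the stabilization of $\pi g$, and $g\in\sM_\gamma^J$ by (b). These constructions are mutually inverse.

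We recall the obstruction theory from \cite[\S4]{ACGS}. The cotangent complex of $X\to\cX$ is $\Omega=\Omega^{\log}_{X/B}$, and that of $\tX\to\tcX$ is $\pi^*\Omega$. For a family of curves $p$, the functor $p^*$ has a left adjoint $p_\sharp$, given on perfect complexes by $p_\sharp F=(Rp_*F^\vee)^\vee$. The obstruction theory is the adjoint of the differential of the universal map.

Let $p=\bar pc\colon C\to\oC\to\sM_\gamma^J$ be the universal curves, and put $\LL=\LL_{\sM_\gamma^J/\fN_J}=\LL_{\sM_\gamma^J/\fM_\gamma}$. The two obstruction theories to be compared are adjoint to
\[dg\colon g^*\pi^*\Omega\to p^*\LL\qquad\text{and}\qquad d\bar g\colon\bar g^*\Omega\to\bar p^*\LL.\]
The identity $\pi g=\bar gc$ lies over the identity $\pi f=\bar fc$ on $\fN_J$, so $dg=Lc^*(d\bar g)$ by functoriality of the cotangent complex. By (C1) and the projection formula, $Lc^*$ is fully faithful. Hence $p_\sharp Lc^*=\bar p_\sharp$, and the two adjoints coincide.
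\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $\tau=\gamma_{J_0}$ and set
\[\fM_{\gamma\to\tau}=\coprod_J\fN_J,\]
where $J$ runs over $J_0$ and the finitely many other sets with $\sM_\gamma^J\ne\emptyset$. This stack is strict and \'etale over $\fM_\gamma$. Map $\fN_J$ to $\fM_\tau$ by the composite $\fN_J\to\fM_{\gamma_J}\to\fM_\tau$. Both arrows are proper, of DM type and idealized log \'etale, by Proposition \ref{local} and \eqref{change}. The morphism $\sM_{\gamma_J}\to\fM_{\gamma_J}$ and its obstruction theory are pulled back from $\sM_\tau\to\fM_\tau$, so Proposition \ref{cart} gives the remaining assertions.
\end{proof}

For the second theorem we use two published results. First, $\fM_\tau$ is reduced, the maps of type exactly $\tau$ are dense in it, and it has pure dimension $d-\dim\tau$, where $d$ depends only on $B$, the genus and the number of legs \cite[\S3.5]{ACGS}. The class $[\sM_\tau]^{\vir}$ is the virtual pullback of $[\fM_\tau]$, with rational coefficients and taken one curve class at a time. The second result is Costello's formula \cite{Cos}, in the form \cite[Theorem 1.1]{HW}. Consider a cartesian square as in Theorem \ref{main1}, with DM stacks on the left and compatible perfect obstruction theories. If the right vertical arrow is a proper morphism of DM type and of degree $e$, between stacks of the same pure dimension, then the left one pushes the virtual class forward to $e$ times the virtual class.

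\begin{proof}[Proof of Theorem \ref{main2}]
If a crossing vertex $v$ of $\gamma$ is not in $J$, then in $\gamma_J$ it can slide in the direction $u$, leaving $\RR\sigma_\gamma(v)$. Thus $\dim\gamma_J>\dim\gamma$. Since $\tau=\gamma_{J_0}$ has the dimension of $\gamma$, the set $J_0$ contains every crossing vertex. So $s$ exists, as noted after Definition \ref{def:s}, and Theorem \ref{main1} applies.

The stacks $\fM_{\gamma\to\tau}$ and $\fM_\tau$ have the same pure dimension. We compute the degree over the dense open locus of maps of type $\tau$. For $J\ne J_0$ we have $\dim\gamma_J>\dim\tau$, so the image of $\fN_J$ misses this locus. For $J=J_0$, apply Proposition \ref{local} with $\omega=\tau$. Then $\Delta=\{\gamma\}$, and $\cV\to\cA_{\omega,\tau}$ is $B\TT_\gamma\to B\TT_\tau$. Its fiber is the classifying stack of the kernel of the isogeny $\TT_\gamma\to\TT_\tau$, a group of order $m$. The degree is therefore $1/m$, and Costello's formula completes the proof.
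\end{proof}

\begin{thebibliography}{CCUW20}

\bibitem[ACGS25]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Punctured logarithmic maps}, Mem. Eur. Math. Soc. \textbf{15} (2025); arXiv:2009.07720.

\bibitem[AMW14]{AMW} D.~Abramovich, S.~Marcus and J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[AW18]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. \textbf{154} (2018); arXiv:1306.1222.

\bibitem[BNR24]{BNR} L.~Battistella, N.~Nabijou and D.~Ranganathan, \emph{Logarithmic negative tangency and root stacks}, arXiv:2402.08014.

\bibitem[Beh97]{Beh} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997).

\bibitem[CCUW20]{CCUW} R.~Cavalieri, M.~Chan, M.~Ulirsch and J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma \textbf{8} (2020); arXiv:1704.03806.

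\bibitem[Cos06]{Cos} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. \textbf{164} (2006).

\bibitem[Ful93]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[HHS26]{HHS} L.~Herr, D.~Holmes and P.~Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem[HW23]{HW} L.~Herr and J.~Wise, \emph{Costello's pushforward formula: errata and generalization}, Manuscripta Math. \textbf{171} (2023); arXiv:2103.10348.

\bibitem[HS23]{HS} D.~Holmes and P.~Spelier, \emph{Logarithmic cohomological field theories}, arXiv:2308.01099.

\bibitem[Joh22]{J} S.~Johnston, \emph{Birational invariance in punctured log Gromov--Witten theory}, arXiv:2210.06079.

\bibitem[Joh26]{J2} S.~Johnston, \emph{Punctured log Gromov--Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.

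\bibitem[Knu83]{Knu} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. \textbf{52} (1983).

\bibitem[MW22]{MW} S.~Molcho and J.~Wise, \emph{The logarithmic Picard group and its tropicalization}, Compos. Math. \textbf{158} (2022); arXiv:1807.11364.

\bibitem[Ols03]{Ols} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003).

\end{thebibliography}

\end{document}
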